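\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Hypoellipticity and Local Solvability on Fractals]{Hypoellipticity and Local Solvability on Products of P.C.F. Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a constant coefficient operator on a product of post-critically finite self-similar fractals to be hypoelliptic, and for it to be locally solvable. These are the fractal counterparts of the theorems of H\"ormander and of Malgrange and Ehrenpreis. On products of Sierpinski gaskets both conditions are made explicit using the dynamics of a quadratic polynomial. In particular H\"ormander's Euclidean criterion is not sufficient there, which disproves a conjecture of Rogers and Strichartz. It becomes sufficient when the exponent in it exceeds $\log(5/3)/\log 5$, and this number is sharp.
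\end{abstract}

\maketitle

\section{Introduction}

A post-critically finite (p.c.f.) fractal with a regular harmonic structure carries an intrinsic Laplacian \cite{Kigami}. Such a set falls apart when finitely many points are removed, so equations in this Laplacian have a good deal in common with ordinary differential equations. Partial differential equations appear on a product $\Omega=\Omega_1\times\dots\times\Omega_m$ of spaces modeled on these fractals \cite{Products}, where each complex polynomial $P$ in $m$ variables defines a constant coefficient operator $P(-\Delta)=P(-\Delta_1,\dots,-\Delta_m)$.

In Euclidean space the local theory of constant coefficient operators rests on two theorems. That of Malgrange and Ehrenpreis says that every nonzero operator is locally solvable. That of H\"ormander says that an operator is hypoelliptic exactly when its symbol satisfies $D^\alpha P(\xi)/P(\xi)\to0$ as $\xi\to\infty$ in $\mathbb R^m$, for all $\alpha\neq0$. It is equivalent \cite[Section 11.1]{HormanderII} that $P$ be of \emph{type $\rho$} for some $\rho>0$, by which we mean
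\begin{equation}\label{type}
 |D^\alpha P(\xi)|\le C|\xi|^{-\rho|\alpha|}|P(\xi)|\quad\text{for all $\alpha$ and all large $\xi\in\mathbb R^m$.}
\end{equation}

Rogers and Strichartz \cite{RS} built the theory of distributions needed to ask the same questions on fractals. They conjectured that three classes of operators are hypoelliptic: the elliptic ones, the quasielliptic ones of Bockelman and Strichartz \cite{BS}, and those satisfying H\"ormander's criterion \cite[Conjectures 8.6, 8.9 and 8.7]{RS}. Ionescu, Rogers and Strichartz \cite{IRS} proved the first two conjectures. They also treated symbols of type $\rho$, for $\rho$ above a threshold that comes from sub-Gaussian heat kernel bounds; on the Sierpinski gasket this threshold is $1-\log2/\log5\approx0.569$. All of these conditions are only sufficient. Solvability has been studied on a single fractal in \cite{Solvability,Pelander}, and on products it can fail because of the localized eigenfunctions of \cite{FS,BK}. To our knowledge neither property has been characterized on a product of fractals, and the purpose of this paper is to characterize both.

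The answers involve two functions of one variable attached to each factor. The first, $\gamma(z)$, is the least logarithmic growth of a solution of $-\Delta u=zu$ between a compact set and a neighborhood of it. On an interval it is comparable to $|\Im\sqrt z|$. Our main result (Theorem~\ref{main}) is that $P(-\Delta)$ is hypoelliptic if and only if $|P(\zeta)|$ is bounded below by a power of $|\zeta|$, near infinity, on each of the sets
\begin{equation*}
 \bigl\{\zeta\in\mathbb C^m:\ \gamma_1(\zeta_1)+\dots+\gamma_m(\zeta_m)\le a\log|\zeta|\bigr\}.
\end{equation*}
The second function, $\kappa(\lambda)$, measures how nearly $\lambda$ has a localized eigenfunction. Local solvability is equivalent to a lower bound on $P$ at the points where $\kappa$ is small (Theorem~\ref{solvability}). The factors may be based on different fractals, and no symmetry or heat kernel estimate is assumed.

On the Sierpinski gasket both conditions can be made explicit (Theorem~\ref{gasketcriteria}). Apart from a discrete set of eigenvalues, the role of $|\Im\sqrt z|$ is played by the Green's function of the Julia set of $w\mapsto w(5-w)$, written in the linearizing coordinate at $0$. We deduce that symbols of type $\rho$ give hypoelliptic operators when
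\begin{equation}\label{rhostar}
 \rho>\rho_*=\frac{\log(5/3)}{\log5}\approx0.317,
\end{equation}
and that this is false for every $\rho<\rho_*$ (Theorem~\ref{threshold}). For example, both of
\begin{equation*}
 (\Delta_1-\Delta_2)^6+(\Delta_1+\Delta_2)^2,\qquad (\Delta_1-\Delta_2)^8+(\Delta_1+\Delta_2)^2
\end{equation*}
satisfy H\"ormander's criterion, but only the first is hypoelliptic. Thus Conjecture~8.7 of \cite{RS} fails on the gasket. We also identify the homogeneous hypoelliptic operators (Corollary~\ref{homogeneous}), and find $a>0$ such that $\Delta_1-a\Delta_2+c$ is hypoelliptic precisely when $c\ne0$ (Example~\ref{KG}).

The Euclidean proofs use translation invariance and multiplication by smooth cutoffs, and neither is available here \cite{BST}. Instead we confine the problem to a small box and choose Robin boundary conditions at random. An eigenvalue can be moved in this way unless its eigenfunction is almost localized, and this allows us to invert $P(-\Delta)$ on the box. To see that the inverse does not spread singularities we expand in eigenfunctions in all variables but one, and factor $P$ in the remaining variable.

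\section{Setting}\label{setting}

We use the framework of \cite[Sections 2 and 7]{RS}. Facts about a single fractal that are stated without reference may be found in \cite{Kigami}. Functions are complex valued, $\|u\|_K$ is the norm in $L^2(K,\mu)$, and $\br z=1+|z|$. The polynomial $P$ is not identically zero and has degree at most $D$, where $D\geq1$.

\subsection*{Fractafolds and Blocks}
Each $\Omega_j$ is an open subset, containing no boundary points, of a fractafold with restricted cellular construction. The fractafold is based on a connected p.c.f. self-similar set $X_j$ with a regular harmonic structure and a self-similar measure. The reader may think of $\Omega_j=X_j\setminus V_0$. When discussing one factor we omit the index $j$. On a cell $F_w(X)$ the Laplacian scales by $\Delta(u\circ F_w)=r_w\mu_w(\Delta u)\circ F_w$.

A \emph{block} is a connected finite union of cells $Y\subset\Omega$ with nonempty topological boundary $\partial Y$. This boundary is finite, and we write $Y^\circ$ for the interior. Every point, and every block, has a neighborhood base consisting of blocks. The domain of the energy $E_Y$ on $Y$ embeds compactly in $C(Y)$, and in particular
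\begin{equation}\label{sobolev}
 \sup_Y|u|^2\le C\bigl(E_Y(u)+\|u\|_Y^2\bigr).
\end{equation}
If $u$ has weak Laplacian in $L^2(Y)$ then it has normal derivatives at the points of $\partial Y$ (summed over the cells of $Y$ that meet there), and the Gauss--Green formula holds. Moreover $u=h-G_Y\Delta u$, where $h$ is the harmonic function with the same boundary values and the Green's operator $G_Y$ has a continuous kernel. We measure the Cauchy data of $u$ by
\begin{equation*}
 b_Y(u)=\sum_{p\in\partial Y}\bigl(|u(p)|+|\partial_nu(p)|\bigr).
\end{equation*}
Since the harmonic functions form a finite dimensional space,
\begin{equation}\label{trace}
 \sup_Y|u|+b_Y(u)\le C\bigl(\|u\|_Y+\|\Delta u\|_Y\bigr).
\end{equation}

\subsection*{Smooth Functions and Cutoffs}
A \emph{box} is a product of blocks. A function on the product is \emph{smooth} if $\Delta^\alpha u=\Delta_1^{\alpha_1}\cdots\Delta_m^{\alpha_m}u$ is continuous for all $\alpha$. The smooth functions on an open set form a Fr\'echet space. We write $\D(K)$ for the smooth functions with compact support in $K$, and $|\phi|_r=\max_{|\alpha|\le r}\sup|\Delta^\alpha\phi|$. Distributions are the continuous linear functionals on $\D(\Omega)$, and $\Delta_j$ acts on them by transposition.

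The Borel theorem of Rogers, Strichartz and Teplyaev (\cite[Theorem 4.3]{RST}, see \cite[Theorem 2.3]{RS}), applied on small cells adjoining a block, gives the following.

\begin{theorem}\label{borel}
Let $Y,K$ be blocks with $Y\subset K^\circ$ and let $r\ge0$. There is $C$ such that, if $u$ is smooth on $Y$ and $\epsilon>0$, then some $\phi\in\D(K)$ equals $u$ on $Y$ and satisfies
\begin{equation*}
 \sup_{K\setminus Y}|\Delta^i\phi|\le C\sum_{l=0}^rb_Y(\Delta^lu)+\epsilon\qquad(0\le i\le r).
\end{equation*}
\end{theorem}

When $-\Delta u=\lambda u$ we may replace the right side by $C\br\lambda^rb_Y(u)$, extending $u$ by zero if $b_Y(u)=0$. On products we need only a qualitative statement \cite[Theorems 7.6 and 7.7]{RS}: a function that is smooth near a box coincides on the box with a test function supported in any prescribed neighborhood of it.

\subsection*{Robin Laplacians and Sobolev Spaces}
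For a block $Y$ and $0\le t\le1$, the \emph{Robin Laplacian} $A=A(t)\geq0$ is the self-adjoint operator of the form $E_Y(u)+t\sum_{p\in\partial Y}|u(p)|^2$. It acts as $-\Delta$ with boundary condition $\partial_nu+tu=0$. By analytic perturbation theory \cite[Chapter VII, Sections 3 and 4]{Kato} it has an orthonormal basis of real eigenfunctions $\psi_k$, $k\ge1$, which are analytic in $t$ and whose eigenvalues satisfy
\begin{equation}\label{hadamard}
 \lambda_k'(t)=\sum_{p\in\partial Y}\psi_k(p)^2.
\end{equation}
We order them so that $\lambda_k(0)$ is nondecreasing. By \eqref{sobolev} we have $\lambda_k'\le C\br{\lambda_k}$, and by \eqref{sobolev} and Bessel's inequality $\sum_k\psi_k(x)^2/\br{\lambda_k}\le C$. Integrating these in $t$ and $x$ respectively gives
\begin{equation}\label{weyl}
 ck\le\br{\lambda_k(0)}\le\br{\lambda_k(t)}\le C\br{\lambda_k(0)}.
\end{equation}

For a box $Y$ and $t\in[0,1]^m$ we obtain commuting operators $A=(A_1,\dots,A_m)$. For $k\in\mathbb N^m$ we again write $\psi_k=\bigotimes_j\psi_{j,k_j}$ and $\lambda_k=(\lambda_{1,k_1},\dots,\lambda_{m,k_m})$. Then $\sum_k\br{\lambda_k}^{-m-1}<\infty$ and $\sup|\psi_k|\le C\br{\lambda_k}^m$. Let $H^s$ be the space of series $v=\sum v_k\psi_k$ for which
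\begin{equation*}
 \|v\|_{H^s}^2=\sum_k|v_k|^2\prod_j\br{\lambda_{j,k_j}}^{2s}<\infty.
\end{equation*}
It is the Hilbert tensor product of the corresponding spaces on the factors, and its dual is $H^{-s}$. Put $H^\infty=\bigcap H^s$ and $H^{-\infty}=\bigcup H^s$. Elements of $H^\infty$ are smooth, and $\D(Y^\circ)\subset H^\infty$ by the Gauss--Green formula. Hence each $v\in H^{-\infty}$ defines a distribution on $Y^\circ$, on which $A_j$ acts as $-\Delta_j$. Conversely, let $K\subset Y^\circ$ be compact. Each seminorm $|\cdot|_r$ is dominated on $\D(K)$ by an $H^s$ norm, so by the Hahn--Banach theorem every distribution agrees on $\D(K)$ with an element of $H^{-\infty}$.

\section{Local Eigenfunctions}\label{local}

In this section we work on a single factor. By a \emph{pair} $(K,U)$ we mean a compact set $K$ contained in a relatively compact open set $U$.

\begin{definition}
For a pair $(K,U)$ and $z\in\mathbb C$, define $\gamma(z;K,U)\in[0,\infty]$ by
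\begin{equation*}
 e^{-\gamma(z;K,U)}=\sup\bigl\{\|u\|_K:\ -\Delta u=zu\text{ on }U,\ \|u\|_U\le1\bigr\}.
\end{equation*}
For a block $Y$ and $\lambda\ge0$, define
\begin{equation*}
 \kappa(\lambda;Y)=\inf\bigl\{b_Y(u):\ -\Delta u=\lambda u\text{ on }Y,\ \|u\|_Y=1\bigr\}.
\end{equation*}
No boundary conditions are imposed in either case.
\end{definition}

\begin{example}\label{interval}
If $K$ and $U$ are nondegenerate intervals in $\mathbb R$ then $c|\Im\sqrt z|-C\le\gamma(z;K,U)\le C|\Im\sqrt z|+C$, while $\kappa$ is bounded below. On a fractal, $\kappa(\lambda;Y)$ vanishes whenever there is an eigenfunction with eigenvalue $\lambda$ supported in $Y$.
\end{example}

We first record a Bernstein inequality for solutions of higher order equations.

\begin{lemma}\label{bernstein}
Let $Q$ be a monic polynomial of degree $d\geq1$ whose roots have modulus at most $\Lambda$, where $\Lambda\ge1$. If $u\in L^2(V)$ satisfies $Q(-\Delta)u=0$ as a distribution on the open set $V$, then $u$ is smooth there. On each block $Z\subset V$,
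\begin{equation*}
 \|\Delta^iu\|_Z\le C\Lambda^i\|u\|_Z,\qquad \sup_Z|\Delta^iu|\le C\Lambda^{i+1}\|u\|_Z,
\end{equation*}
where $C$ depends only on $Z$, $d$ and $i$.
\end{lemma}

\begin{proof}
The image of $\D(Z)$ under $\Delta$ consists of the test functions orthogonal to the harmonic functions on $Z$ \cite[Lemma 5.7]{RS}. Hence a distribution annihilated by $\Delta$ is a harmonic function, and by induction one annihilated by $\Delta^d$ is smooth. If $Q(z)=z^d+\sum_{i<d}c_iz^i$, this applies on $Z^\circ$ to $u+\sum_{i<d}c_iG_Z^{d-i}u$. Since $G_Z$ maps $L^2$ to continuous functions and inverts $-\Delta$, it follows inductively that every $\Delta^iu$ is continuous on $Z^\circ$. So $u$ is smooth on $V$.

For $v$ smooth on $X$ and $G$ the Green's operator of $X$, the function $v-G^d(-\Delta)^dv$ lies in the finite dimensional kernel of $\Delta^d$. Therefore $\|\Delta^iv\|_X\le C(\|v\|_X+\|\Delta^dv\|_X)$ for $i<d$. Given a small $\tau$, divide $Z$ into cells with $r_w\mu_w$ comparable to $\tau$, rescale this inequality to each, and sum the squares. With $n_i=\tau^i\|\Delta^iu\|_Z$ we get $n_i\le C(n_0+n_d)$. The equation gives $n_d\le C\tau\Lambda\sum_{i<d}n_i$ if $\tau\Lambda\le1$. Taking $\tau$ to be a small multiple of $1/\Lambda$ proves the first estimate for $i\le d$. The equation extends it to all $i$, and the second estimate follows from \eqref{trace}.
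\end{proof}

The next lemma shows that $\gamma$ controls these solutions too. We peel off one root at a time, so that the constant does not deteriorate when roots come together.

\begin{lemma}\label{chain}
Let $W_0,\dots,W_d,Y$ be blocks with $W_{i-1}\subset W_i^\circ$ and $W_d\subset Y^\circ$, and let $A$ be a Robin Laplacian on $Y$. Suppose $z_1,\dots,z_d$ have modulus at most $\Lambda$ and distance at least $\delta$ from the spectrum of $A$, where $0<\delta\le1\le\Lambda$. If $u$ is smooth and $\prod_i(-\Delta-z_i)u=0$ near $W_d$, then
\begin{equation*}
 \|u\|_{W_0}\le C(\Lambda/\delta)^d\,\epsilon\,\|u\|_{W_d},\qquad\text{where }\epsilon=\max_ie^{-\gamma(z_i;W_{i-1},W_i^\circ)}
\end{equation*}
and $C$ depends only on $d$ and $W_d$.
\end{lemma}

\begin{proof}
Let $u_0=u$ and $u_i=(-\Delta-z_i)u_{i-1}$, so $u_d=0$. The function $v_i=(A-z_i)^{-1}(\chi_{W_i}u_i)$ has norm at most $\delta^{-1}\|u_i\|_{W_i}$, and $u_{i-1}-v_i$ is annihilated by $-\Delta-z_i$ on $W_i^\circ$. As $\epsilon\le1$, the definition of $\gamma$ gives
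\begin{equation*}
 \|u_{i-1}\|_{W_{i-1}}\le\epsilon\|u_{i-1}\|_{W_d}+2\delta^{-1}\|u_i\|_{W_i}.
\end{equation*}
Thus $\|u\|_{W_0}\le\epsilon\sum_{i<d}(2/\delta)^i\|u_i\|_{W_d}$, and $\|u_i\|_{W_d}\le C\Lambda^i\|u\|_{W_d}$ by Lemma~\ref{bernstein}.
\end{proof}

Finally we need a supply of points at which $\gamma$ is small.

\begin{lemma}\label{supply}
Fix blocks $K,W$ with $K\subset W^\circ$, and let $Y\subset K^\circ$ be a block.
\begin{enumerate}
\item[(a)] Given $M$, if $\mu(Y)$ is small enough then $\kappa(\cdot;Y)$ has a positive lower bound on $[0,M]$. There is also a pair for which $\gamma$ is bounded on $\{|z|\le M\}$.
\item[(b)] There are $\nu_n\to+\infty$ with $\gamma(\nu_n;K,W^\circ)\le\log\br{\nu_n}$.
\item[(c)] There are constants $C_Y$ and $C_0$, the second independent of $Y$, with the following property. If $\lambda\ge0$ and $C_Y\br\lambda^2\kappa(\lambda;Y)<\eta\le\frac12$, then some $\nu\ge0$ has $|\nu-\lambda|\le2\eta$ and $\gamma(\nu;K,W^\circ)\le\frac12\log\br\lambda+C_0$.
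\end{enumerate}
\end{lemma}

\begin{proof}
(a) Applying \eqref{sobolev} on $W$ to functions supported in $Y$ shows that the norm of $G_Y$ on $L^2$ tends to zero with $\mu(Y)$. Once it is below $1/(4M)$, the solutions of $-\Delta u=zu$ on $Y$ for $|z|\le M$ are $u=(I-zG_Y)^{-1}h$ with $h$ harmonic, and $\|u-h\|_Y\le\frac13\|h\|_Y$. Hence $\|u\|_Y\le Cb_Y(u)$. Taking $h=1$ shows that $\gamma(z;K',Y^\circ)\le\log4$ for any compact $K'\subset Y^\circ$ with $\mu(K')\ge\frac49\mu(Y)$.

(b) Let $\psi_k,\lambda_k$ belong to the Neumann Laplacian $A=A(0)$ on $W$. Multiplication by $\chi_K$ is a projection of infinite rank, so $\sum\|\psi_k\|_K^2=\infty$. By \eqref{weyl} we must have $\|\psi_k\|_K\ge\br{\lambda_k}^{-1}$ for infinitely many $k$.

(c) Extend a function that nearly attains $\kappa(\lambda;Y)$ by Theorem~\ref{borel} with $r=1$. For a suitable $C_Y$ we obtain $\phi\in\D(K)$ with $1\le\|\phi\|_W\le2$ and $\|(A-\lambda)\phi\|_W\le\eta$. The squared moduli of its coefficients with $|\lambda_k-\lambda|\le2\eta$ then sum to at least $\frac34$, and by \eqref{weyl} there are at most $C\br\lambda$ of these. For one of them, $2\|\psi_k\|_K\ge|\int\phi\psi_k\,d\mu|\ge c\br\lambda^{-1/2}$, with $c$ depending only on $W$. Take $\nu=\lambda_k$.
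\end{proof}

\section{Local Solvability}\label{solvsection}

We return to the product $\Omega$, and say that $P(-\Delta)$ is \emph{locally solvable} at $x$ if $x$ has an open neighborhood $V$ on which $P(-\Delta)u=f$ has a distribution solution for every $f\in\D(V)$. An evident obstruction is a zero of $P$ at which every coordinate is a localized eigenvalue. We must also allow for near misses, and for localization in only some of the variables. For $J\subset\{1,\dots,m\}$ and $\lambda_J\in[0,\infty)^J$, let $P(\lambda_J,\cdot)$ be the resulting polynomial in the other variables, and let $\|P(\lambda_J,\cdot)\|$ be the largest modulus of its coefficients.

\begin{definition}
$P$ satisfies \emph{condition \textup{(S)}} on the box $Y$ if there are $c>0$ and $N$ such that for all $J$ and all $\lambda_J\in[0,\infty)^J$,
\begin{equation}\label{S}
 \|P(\lambda_J,\cdot)\|+\sum_{j\in J}\kappa_j(\lambda_j;Y_j)\ge c\br{\lambda_J}^{-N}.
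\end{equation}
\end{definition}

The conclusion of the next lemma is a condition of the kind that Greenfield and Wallach \cite{GW} found for global problems on the torus. We obtain it by averaging over boundary conditions, an idea borrowed from Wegner's estimate for random operators \cite{Wegner}.

\begin{lemma}\label{wegner}
If \textup{(S)} holds on $Y$ then there are $t\in[0,1]^m$, $c>0$ and $N'$ such that
\begin{equation}\label{diophantine}
 |P(\lambda_k(t))|\ge c\br{\lambda_k(t)}^{-N'}\quad\text{for all }k\in\mathbb N^m.
\end{equation}
For this $t$ the operator $P(A)$ has an inverse on $H^{-\infty}$ that maps $H^s$ to $H^{s-N'}$ for all $s$.
\end{lemma}

\begin{proof}
Fix $k$, let $\Lambda=\br{\lambda_k(0)}$, and write $\lambda_j(t_j)\in[0,C\Lambda]$ for the coordinates of $\lambda_k(t)$. The boundary condition and \eqref{hadamard} give $\kappa_j(\lambda_j(t_j);Y_j)\le C\lambda_j'(t_j)^{1/2}$. Put $\eta=c_1\Lambda^{-N}$ and $J(t)=\{j:\lambda_j'(t_j)\le\eta^2\}$. If the constant $c_1\leq1$ is small enough, then \eqref{S} implies
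\begin{equation}\label{slow}
 \|P(\lambda_J(t_J),\cdot)\|\ge\eta\quad\text{when }J=J(t).
\end{equation}

For $0<\epsilon<1$ we estimate the measure of $B_k=\{t:|P(\lambda_k(t))|<\epsilon\eta\}$, treating each value $J$ of $J(t)$ separately. By \eqref{slow}, the value $J=\{1,\dots,m\}$ does not occur in $B_k$. For any other $J$, fix $t_J$. A nonzero polynomial $Q$ of degree at most $D$ satisfies $|Q|<\epsilon\|Q\|$ on a subset of the unit cube of measure at most $C\epsilon^{1/D}$ \cite{BG}. After rescaling, the points $\xi\in[0,C\Lambda]^{J^c}$ with $|P(\lambda_J(t_J),\xi)|<\epsilon\eta$ therefore have measure at most $C\Lambda^m\epsilon^{1/D}$. For $j\notin J$ the map $t_j\mapsto\lambda_j(t_j)$ is monotone, with derivative greater than $\eta^2$ on the set under consideration. Changing variables and then integrating in $t_J$ gives
\begin{equation*}
 |B_k|\le C\eta^{-2m}\Lambda^m\epsilon^{1/D}.
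\end{equation*}
With $\epsilon=\delta\Lambda^{-D(2mN+2m+1)}$ this is at most $C\delta^{1/D}\Lambda^{-m-1}$. For small $\delta$ we have $\sum_k|B_k|<1$, and any $t$ outside $\bigcup B_k$ satisfies \eqref{diophantine}.
\end{proof}

\begin{theorem}\label{solvability}
$P(-\Delta)$ is locally solvable at $x$ if and only if \textup{(S)} holds on some box $Y$ with $x\in Y^\circ$. In that case there is a neighborhood of $x$ on which $P(-\Delta)u=f$ has a solution for every distribution $f$ on $\Omega$, and a smooth solution for every smooth $f$.
\end{theorem}

\begin{proof}
Suppose (S) holds, and fix a box $K\subset Y^\circ$ with $x\in K^\circ$. On $K^\circ$ the datum $f$ agrees with an element of $H^{-\infty}$, or of $H^\infty$ if it is smooth, and we may apply the inverse from Lemma~\ref{wegner} to that element.

For the converse we begin as in \cite[Section 6.1]{Hormander63}. Take boxes $Y,K$ with $x\in Y^\circ$, $Y\subset K^\circ$ and $K\subset V$. Consider the bilinear form $\int f\phi\,d\mu$ on $\D(K)\times\D(K)$, where the first factor has its Fr\'echet topology and the second has the seminorms $|P(-\Delta)\phi|_r$. Solvability makes it separately continuous, so it is continuous by the Banach--Steinhaus theorem. Taking $f=\bar\phi$, we find $r$ and $C$ with
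\begin{equation}\label{apriori}
 \|\phi\|_K^2\le C|\phi|_r\,|P(-\Delta)\phi|_r\qquad(\phi\in\D(K)).
\end{equation}

Fix $J$ and $\lambda_J$. We may assume that each $\kappa_j(\lambda_j;Y_j)$ with $j\in J$ is less than $1$. For $j\in J$ let $u_j$ solve $-\Delta_ju_j=\lambda_ju_j$ on $Y_j$, with norm $1$ and $b_j=b_{Y_j}(u_j)\le1$. Extend it to $\phi_j\in\D(K_j)$ by Theorem~\ref{borel}, with $r+D$ in place of $r$. For $j\notin J$ let $\phi_j$ be a fixed element of $\D(K_j)$ of norm $1$. Then $\phi=\bigotimes\phi_j$ has $\|\phi\|_K\ge1$, and $|\phi|_r\le C\br{\lambda_J}^C$ by \eqref{trace}. There are polynomials $Q_j$ of degree less than $D$ such that
\begin{equation*}
 P(\zeta)=P(\lambda_J,\zeta_{J^c})+\sum_{j\in J}Q_j(\lambda_J,\zeta)(\zeta_j-\lambda_j).
\end{equation*}
Since $(-\Delta_j-\lambda_j)\phi_j$ vanishes on $Y_j$, it follows that
\begin{equation*}
 |P(-\Delta)\phi|_r\le C\br{\lambda_J}^C\Bigl(\|P(\lambda_J,\cdot)\|+\sum_{j\in J}b_j\Bigr).
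\end{equation*}
Substituting in \eqref{apriori} and taking the infimum over the $u_j$ gives \eqref{S}.
\end{proof}

\section{Hypoellipticity}\label{hyposection}

Following \cite{RS}, we call $P(-\Delta)$ \emph{hypoelliptic} if every distribution $T$ on $\Omega$ is smooth on each open set where $P(-\Delta)T$ is smooth. A pair in $\Omega$ will mean a product of pairs $(K_j,U_j)$, and for $\zeta\in\mathbb C^m$ we set
\begin{equation*}
 \gamma(\zeta;K,U)=\sum_j\gamma_j(\zeta_j;K_j,U_j).
\end{equation*}

\begin{definition}
$P$ satisfies \emph{condition \textup{(H)}} if for every pair $(K,U)$ and every $a>0$ there is $N$ such that
\begin{equation}\label{H}
 |P(\zeta)|\ge|\zeta|^{-N}\quad\text{whenever }|\zeta|\ge N\text{ and }\gamma(\zeta;K,U)\le a\log|\zeta|.
\end{equation}
\end{definition}

We will use (H) in two ways. It implies (S), and so provides an inverse. It also implies that for every pair
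\begin{equation}\label{zeros}
 \gamma(\zeta;K,U)/\log|\zeta|\to\infty\quad\text{as $\zeta\to\infty$ with }P(\zeta)=0,
\end{equation}
and this is what prevents the inverse from spreading singularities.

\begin{lemma}\label{HimpliesS}
Suppose \textup{(H)} holds. Then the leading coefficient of $P$ as a polynomial in any one variable is a nonzero constant. Moreover, for each $x\in\Omega$, condition \textup{(S)} holds on every sufficiently small box $Y$ with $x\in Y^\circ$.
\end{lemma}

\begin{proof}
Write $\zeta=(\zeta_1,\zeta')$ and let $q(\zeta')\zeta_1^d$ be the leading term in $\zeta_1$. If $q$ is not constant it has a zero $\zeta'_*$. With $\nu_n$ from Lemma~\ref{supply}(b), the functions $\nu_n^{-d}P(\nu_n,\cdot)$ converge locally uniformly to $q$. Hurwitz's theorem, applied on a complex line through $\zeta'_*$ on which $q\not\equiv0$, gives zeros $(\nu_n,\zeta_n')$ of $P$ with $\zeta_n'\to\zeta_*'$. By Lemma~\ref{supply}(a) and (b) these contradict \eqref{zeros}. The other variables are treated in the same way.

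It follows that $\|P(\lambda_J,\cdot)\|$ is bounded below when $J$ is a proper subset, so only $J=\{1,\dots,m\}$ remains. Fix boxes $K,W$ with $x\in K^\circ$ and $K\subset W^\circ$, and let $Y\subset K^\circ$. Let $\lambda\in[0,\infty)^m$ and write $\kappa=\sum_j\kappa_j(\lambda_j;Y_j)$. We may assume $C_Y\br\lambda^2\kappa<\frac12$, since otherwise \eqref{S} is clear. If $C_Y\br\lambda^2\kappa<\eta\le\frac12$, then Lemma~\ref{supply}(c) gives $\nu$ with $|\nu_j-\lambda_j|\le2\eta$ and $\gamma(\nu;K,W^\circ)\le\frac m2\log\br\lambda+mC_0$. By (H) with $a=m$ there are $M$ and $N$, independent of $Y$, such that
\begin{equation*}
 |\nu|^{-N}\le|P(\nu)|\le|P(\lambda)|+C\br\lambda^D\eta\quad\text{if }|\lambda|\ge M.
\end{equation*}
Letting $\eta$ decrease to $C_Y\br\lambda^2\kappa$ proves \eqref{S} for $|\lambda|\ge M$. For $|\lambda|\le M$ it holds by Lemma~\ref{supply}(a) once $Y$ is small.
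\end{proof}

The complement of a box is a union of slabs, one for each variable. We need the corresponding decomposition of a distribution. The cutoffs of Theorem~\ref{borel} are nonlinear, but for a fixed order of smoothness they can be made linear, and then we can take their tensor products.

\begin{lemma}\label{split}
Let $Z,Z',Y$ be boxes with $Z\subset(Z')^\circ$ and $Z'\subset Y^\circ$, and fix Robin Laplacians on the factors of $Y$. If $f\in H^{-\infty}$ annihilates $\D(Z')$, then $f=g_1+\dots+g_m$, where $g_j\in H^{-\infty}$ annihilates every product $\phi_1\otimes\dots\otimes\phi_m\in H^\infty$ with $\phi_j\in\D(Z_j)$.
\end{lemma}

\begin{proof}
Let $f\in H^{-s}$ with $s$ a positive integer. By Theorem~\ref{borel} and \eqref{trace}, each $\phi\in H^\infty(Y_j)$ agrees on $Z_j$ with some $\theta\in\D(Z_j')$ satisfying $\|\theta\|_{H^s}\le C\|\phi\|_{H^{s+1}}$. Among all $\theta$ in the $H^s$ closure of $\D(Z_j')$ that agree with $\phi$ on $Z_j$, let $S_j\phi$ be the one of least $H^s$ norm. It is obtained from any other by a fixed orthogonal projection, so $S_j$ is linear and extends to a bounded operator from $H^{s+1}(Y_j)$ to $H^s(Y_j)$. Every competitor satisfies $(1+A_j)^s\theta=(1+A_j)^s\phi$ on $Z_j^\circ$. Hence if $\phi\in\D(Z_j)$ then $\phi$ itself has least norm, and $S_j\phi=\phi$.

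The image of $\psi_k$ under $S_1\otimes\dots\otimes S_m$ is an $H^s$ limit of elements of $\D(Z')$, so $f\circ(S_1\otimes\dots\otimes S_m)=0$. Therefore $f$ is the sum of the functionals
\begin{equation*}
 g_j=f\circ\bigl(S_1\otimes\dots\otimes S_{j-1}\otimes(I-S_j)\otimes I\otimes\dots\otimes I\bigr)\in H^{-s-1},
\end{equation*}
and these have the required property.
\end{proof}

\begin{theorem}\label{main}
$P(-\Delta)$ is hypoelliptic on $\Omega$ if and only if $P$ satisfies \textup{(H)}.
\end{theorem}

\begin{proof}
Suppose (H) fails. Then there are a pair $(K,U)$, a number $a$, and points $\zeta^{(n)}$ such that $|\zeta^{(n)}|\ge n$, $|P(\zeta^{(n)})|<|\zeta^{(n)}|^{-n}$ and $\gamma(\zeta^{(n)};K,U)\le a\log|\zeta^{(n)}|$. Taking products of solutions on the factors, we obtain $u_n$ with
\begin{equation*}
 -\Delta_ju_n=\zeta^{(n)}_ju_n\text{ on }U,\qquad\|u_n\|_U=1,\qquad\|u_n\|_K\ge\tfrac12|\zeta^{(n)}|^{-a}.
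\end{equation*}
Extend $u_n$ by zero, and for $c\in\ell^1$ let $T_c=\sum c_nu_n\in L^2(\Omega)$. On $U$ we have $P(-\Delta)T_c=\sum c_nP(\zeta^{(n)})u_n$. This is smooth, because \eqref{trace} gives $|\Delta^\alpha u_n|\le C|\zeta^{(n)}|^{|\alpha|+m}$ on each box in $U$. If $P(-\Delta)$ were hypoelliptic, $c\mapsto T_c$ would map $\ell^1$ into the smooth functions on $U$, and would be continuous by the closed graph theorem. Then $|\zeta_j^{(n)}|^i\|u_n\|_K=\|\Delta_j^iu_n\|_K$ would be bounded in $n$ for every $i$ and $j$, which is impossible for $i>a$.

Now suppose (H) holds and $P$ is not constant. Let $P(-\Delta)T$ be smooth near $x$. By Lemmas~\ref{HimpliesS} and~\ref{wegner} we can choose a box $Y$ around $x$, near which $P(-\Delta)T$ is smooth, and Robin Laplacians on it satisfying \eqref{diophantine}. Choose boxes $K,Z,Z'$ such that $x\in K^\circ$ and each of $K,Z,Z',Y$ lies in the interior of the next. Let $v\in H^{-\infty}$ agree with $T$ on $\D(Z')$, and let $f_0\in\D(Y^\circ)$ agree with $P(-\Delta)T$ on $Z'$. Lemma~\ref{split} applies to $f=P(A)v-f_0$, so
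\begin{equation*}
 v=P(A)^{-1}f_0+\sum_jP(A)^{-1}g_j.
\end{equation*}
The first term is in $H^\infty$. It remains to prove that each of the others is smooth on $K^\circ$, and we may take $j=1$.

Use a prime for the variables $2,\dots,m$ in $K$, $Y$ and $k$, and expand
\begin{equation}\label{expansion}
 P(A)^{-1}g_1=\sum_{k'}u_{k'}\otimes\psi_{k'},
\end{equation}
with convergence in $H^{-s}$ for some positive integer $s$. Fix $k'$, and abbreviate $u=u_{k'}$ and $\nu=\lambda_{k'}$. In what follows the constants do not depend on $k'$. We have $\|u\|_{H^{-s}}\le C\br\nu^{ms}$, and the property of $g_1$ in Lemma~\ref{split} says that
\begin{equation*}
 P(-\Delta_1,\nu)u=0\quad\text{on }Z_1^\circ.
\end{equation*}
By Lemma~\ref{HimpliesS} we can write $P(z,\nu)=q\prod_{i=1}^d(z-z_i)$, where $q\ne0$ and $d\geq1$ are independent of $\nu$, and $|z_i|\le\Lambda=C\br\nu^D$. If an eigenvalue $\lambda$ of $A_1$ is within distance $1$ of $z_i$, then $|P(\lambda,\nu)|\le C\Lambda^{d-1}|\lambda-z_i|$. So by \eqref{diophantine} every $z_i$ has distance at least $c\br\nu^{-C}$ from the spectrum of $A_1$.

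Fix blocks $K_1=W_0,W_1,\dots,W_d\subset Z_1^\circ$, each in the interior of the next. The function $w=(1+A_1)^{-s}u$ is in $L^2$, and on $Z_1^\circ$ it is annihilated by $(1-\Delta_1)^sP(-\Delta_1,\nu)$. By Lemma~\ref{bernstein}, $u=(1-\Delta_1)^sw$ is smooth on $Z_1^\circ$ and $\|u\|_{W_d}\le C\br\nu^C$. (If $m=1$ this finishes the proof.) Now apply Lemma~\ref{chain}, and note that $\|\psi_{k'}\|_{K'}\le e^{-\gamma(\nu;K',(Y')^\circ)}$ by the definition of $\gamma$. The result is
\begin{equation*}
 \|u\otimes\psi_{k'}\|_K\le C\br\nu^C\max_i\,\exp\Bigl(-\gamma\bigl((z_i,\nu);\,W_{i-1}\times K',\,W_i^\circ\times(Y')^\circ\bigr)\Bigr).
\end{equation*}
Each $(z_i,\nu)$ is a zero of $P$ of modulus at least $|\nu|$, and only $d$ pairs are involved. By \eqref{zeros}, the right side is $O(\br\nu^{-M})$ for every $M$. Lemma~\ref{bernstein}, applied in each variable, gives the same conclusion for $\sup_K|\Delta^\alpha(u\otimes\psi_{k'})|$ for each $\alpha$. In view of \eqref{weyl}, the series \eqref{expansion} converges uniformly on $K$ after any $\Delta^\alpha$ is applied to its terms, so its sum is smooth on $K^\circ$.
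\end{proof}

\begin{remark}
By Lemma~\ref{HimpliesS} and Theorem~\ref{solvability}, hypoelliptic operators are locally solvable. On a product of intervals, Example~\ref{interval} shows that (S) always holds, and that with $\zeta_j=\xi_j^2$ the sets in \eqref{H} are the familiar logarithmic neighborhoods $|\Im\xi|\le a\log|\xi|$ of $\mathbb R^m$. There our two theorems reduce to the classical ones for symbols that are even in each variable.
\end{remark}

\subsection*{The Critical Exponent}
Theorem~\ref{main} turns the question of whether \eqref{type} is sufficient into a question about one factor. For a single factor $\Omega$, let $\rho_c(\Omega)$ be the infimum of those $\rho>0$ such that, for every pair,
\begin{equation}\label{rhoc}
 \gamma(z;K,U)/\log|z|\to\infty\quad\text{as $z\to\infty$ with }|\Im z|\ge|z|^\rho.
\end{equation}
For an interval $\rho_c=\frac12$. Our test cases will be the polynomials
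\begin{equation*}
 P_{p,q}(\xi)=(\xi_1-\xi_2)^{2q}+(\xi_1+\xi_2)^{2p},\qquad1\le p\le q.
\end{equation*}
For large real $\xi$ we have $P_{p,q}\ge c|\xi|^{2p}$ and $|D^\alpha P_{p,q}|\le CP_{p,q}^{1-|\alpha|/(2q)}$, so $P_{p,q}$ is of type $p/q$.

\begin{corollary}\label{critical}
If $\rho>\rho_c(\Omega)$, then every polynomial of type $\rho$ gives a hypoelliptic operator on $\Omega^m$. If $0<\rho<\rho_c(\Omega)$, then some polynomial of type $\rho$ gives an operator on $\Omega^2$ that is not hypoelliptic.
\end{corollary}

\begin{proof}
Let $\rho_c<\rho'<\rho$. If $\gamma(\zeta;K,U)\le a\log|\zeta|$ and $|\zeta|$ is large, then \eqref{rhoc} forces $|\Im\zeta_j|<|\zeta|^{\rho'}$ for all $j$. By \eqref{type} and Taylor's formula, $|P(\zeta)|\ge\frac12|P(\Re\zeta)|$. This is bounded below, as we see by choosing $\alpha$ in \eqref{type} so that $D^\alpha P$ is a nonzero constant. Thus (H) holds.

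For the second statement choose $\rho<p/q<\rho_c$ with $q$ odd, and suppose $P_{p,q}(-\Delta)$ is hypoelliptic. The points $(z,\bar z)$ with $z$ on the curve $\Gamma=\{2\Im z=|2\Re z|^{p/q}\}$ are zeros of $P_{p,q}$, and $\gamma(\bar z)=\gamma(z)$. By \eqref{zeros}, $\gamma(z)/\log|z|\to\infty$ along $\Gamma$ for every pair. We extend this to the region above $\Gamma$ by the Phragm\'en--Lindel\"of principle, which was used in a similar way on sectors in \cite{Rogers}. That proves \eqref{rhoc} with exponent $p/q$, a contradiction.

Splitting $K$ into finitely many pieces, we may assume $K\subset Y^\circ$ for a block $Y\subset U$. For $y\in\partial Y$ let $h_y$ be harmonic, with value $1$ at $y$ and $0$ on the rest of $\partial Y$, and put $e_y(z)=(I-zG_Y)^{-1}h_y$. The closed region above $\Gamma$ has positive distance from the Dirichlet spectrum of $Y$, so there $e_y$ is holomorphic and $\|e_y(z)\|_Y\le C\br z$. For each $M$ the $L^2(K)$-valued function $z^Me_y(z)$ is bounded on $\Gamma$ and has polynomial growth above it, so it is bounded above it. A solution of $-\Delta u=zu$ on $U$ equals $\sum_yu(y)e_y(z)$ on $Y$, and $|u(y)|\le C\br z\|u\|_U$ by \eqref{trace}. Hence $e^{-\gamma(z;K,U)}=O(|z|^{1-M})$ in the region, as required.
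\end{proof}

\section{The Sierpinski Gasket}\label{gasket}

From now on every factor is based on the Sierpinski gasket $SG$, and every copy of $SG$ has the standard energy and measure. The Laplacian then scales by $5^{-k}$ on a $k$-cell, and each vertex of a $k$-cell belongs to exactly two $k$-cells.

\subsection*{Spectral Decimation}
Let $R(w)=w(5-w)$ and $\sigma=(5-\sqrt5)/2$. The critical orbit $\frac52,\frac{25}4,-\frac{125}{16},\dots$ escapes, so the Julia set $J_R$ consists of all points with bounded orbit. It lies in $R^{-1}([0,5])=[0,\sigma]\cup[5-\sigma,5]$. The Green's function $g(w)=\lim2^{-n}\log^+|R^n(w)|$ is continuous, vanishes exactly on $J_R$, and differs from $\log^+|w|$ by a bounded amount. Let $\Phi$ be the entire function with
\begin{equation*}
 \Phi(5z)=R(\Phi(z)),\qquad\Phi(0)=0,\qquad\Phi'(0)=\tfrac23.
\end{equation*}
(See \cite{CG} for these facts from complex dynamics.) Then $L=g\circ\Phi$ satisfies $L(5z)=2L(z)$. Put
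\begin{equation*}
 \cJ=\Phi^{-1}(J_R),\qquad\cI=\bigcup_{l\in\mathbb Z}5^l\Phi^{-1}(3),\qquad\cS=\cJ\cup\cI.
\end{equation*}
These sets are invariant under multiplication by $5^{\pm1}$, and lie in $[0,\infty)$ because $z=\frac32\lim5^l\Phi(5^{-l}z)$. Since $L=2^lg(3)>0$ on the discrete set $5^l\Phi^{-1}(3)$, the set $\cI$ accumulates only on $\cJ$. Thus $\cS$ is closed and the points of $\cI$ are isolated in it. By a theorem of Teplyaev \cite{Teplyaev}, which we do not need, $\cS$ is the spectrum of the infinite gasket. Define
\begin{equation*}
 L_*(z)=\begin{cases}0&\text{if }z\in\cI,\\ L(z)&\text{otherwise.}\end{cases}
\end{equation*}

We use the following results of spectral decimation (\cite{FS}, \cite[Chapter 3]{Book}), in which $w_l=\Phi(5^{-l}y)$. The Dirichlet eigenvalues $y$ of $SG$ form three series: the $2$-series, where $w_1=2$; the $5$-series, where $w_l=5$ for some $l\ge1$; and the $6$-series, where $w_l=3$ for some $l\ge3$. All $6$-series eigenfunctions have zero normal derivatives, so are localized, and each $5$-series eigenvalue with $l\ge2$ has a localized eigenfunction. The set $\cN$ of nonzero Neumann eigenvalues consists of those $y$ with $w_l=3$ for some $l\ge1$ or $w_l=5$ for some $l\ge2$.

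If $y\in\mathbb C$ is not a Dirichlet eigenvalue, then $-\Delta u=yu$ has a unique solution on $SG$ with given values at the boundary points $q_0,q_1,q_2$. DeGrado, Rogers and Strichartz \cite{DRS} computed its normal derivative:
\begin{equation}\label{normal}
\begin{gathered}
 \partial_nu(q_0)=\beta(y)\Bigl(\bigl(2-\tfrac12w_0\bigr)u(q_0)-u(q_1)-u(q_2)\Bigr),\\
 \beta(y)=\frac2{2-w_1}\prod_{l\ge1}\frac{1-w_{l+1}/3}{1-w_l/5}.
\end{gathered}
\end{equation}
Indeed, by the decimation formula the corresponding bracket at level $l$ is $(6-w_l)/\bigl((2-w_l)(5-w_l)\bigr)$ times that at level $l-1$, and $6-w_l=(2-w_{l+1})(3-w_{l+1})$. This gives \eqref{normal} for small real $y$, and the general case follows by analytic continuation.

Now let $y=5^{-k}z$ and $w=\Phi(y)$. By \eqref{normal}, solutions of $-\Delta u=zu$ on two $k$-cells, with the same value at their common vertex $x$, join smoothly if
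\begin{equation}\label{graph}
 (4-w)u(x)=\sum_{x'\sim x}u(x'),
\end{equation}
the sum being over the other vertices of the two cells. If $z\notin\cI$ then $\beta(y)\ne0$, so \eqref{graph} is also necessary.

\subsection*{The Two Criteria}

\begin{lemma}\label{gammaL}
For every pair there are $c,C>0$ such that $\gamma(z;K,U)\ge cL_*(z)-C\log(2+|z|)$ for all $z$. For some pair, $\gamma(z;K,U)\le L_*(z)+C$ for all $z$.
\end{lemma}

\begin{proof}
We first show that $\Phi$ is bounded on the set of points within distance $1$ of the $2$-series or the $5$-series. Let $y'$ be in one of these, and put $e_l=|\Phi(5^{-l}y)-\Phi(5^{-l}y')|$. For $l\ge1$ we have $\Phi(5^{-l}y')\in[0,5]$, where $|R'|\le5$, so $e_{l-1}\le e_l(5+e_l)=-R(-e_l)$. Since $5^le_l\to\frac23|y-y'|$, it follows that $e_0\le\lim_l\bigl(-R^l(-e_l)\bigr)=-\Phi(-|y-y'|)$, which proves the claim.

For the lower bound, choose $k$ so that the $k$-cells meeting $K$, and all $k$-cells meeting those, lie in $U$. Let $y=5^{-k}z$ and $w=\Phi(y)$, so that $\log\br w=2^{-k}L(z)+O(1)$. We may assume that $z\notin\cI$ and that $|w|$ is large. Then $y$ is not in the $6$-series and has distance at least $1$ from the other two series. Let $u$ be a solution on $U$ of norm $1$. By \eqref{trace} and \eqref{graph}, $|u(x)|\le C\br z/|w|$ at each vertex of a $k$-cell meeting $K$. Rescale such a cell to $SG$, and let $h$ be the harmonic function with the same boundary values as $u$. In terms of the Dirichlet eigenfunctions $\varphi_n$ and eigenvalues $y_n$,
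\begin{equation*}
 u=h+\sum_n\frac y{y_n-y}\Bigl(\int h\varphi_n\,d\mu\Bigr)\varphi_n.
\end{equation*}
The terms from the $6$-series vanish by the Gauss--Green formula, so $\|u\|_{SG}\le\br y\|h\|_{SG}$. Hence $\|u\|_K\le C\br z^2/|w|$, which is the lower bound.

For the upper bound, identify some cell of $\Omega$ with $SG$, and let $K$ be its subcell $F_0F_1(SG)$, of level $k$ say. Let $U$ be the union of $K$ and the three adjacent $k$-cells, with the vertices that are not in $K$ removed. Suppose first that $y=5^{-k}z$ is not a Dirichlet eigenvalue. Take the solution on $K$ with boundary values $1,0,0$. On the adjacent cell at a vertex $x$ of $K$, continue it by the solution that has equal values at the other two vertices, chosen to satisfy \eqref{graph}. These values are $O(\br w)$. The solutions on a $k$-cell with boundary values a permutation of $1,0,0$ all have the same norm, by symmetry. Therefore $\|u\|_U\le C\br w\|u\|_K$, and $\gamma(z;K,U)\le L(z)+C$.

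This inequality passes to the remaining $z$ by taking limits. Indeed, for bounded $z$ the solutions of norm $1$ on $U$ are precompact in $C(Y)$ for every block $Y\subset U$, because $u=h+zG_Yu$ there. Finally let $z\in\cI$, say $\Phi(5^{-l}z)=3$. If $l\ge k+3$ there is an eigenfunction localized in $K$, so $\gamma(z;K,U)=0$. Otherwise $L(z)\le2^{k+2}g(3)$.
\end{proof}

\begin{theorem}\label{gasketcriteria}
Let all factors of $\Omega$ be based on $SG$.
\begin{enumerate}
\item[(a)] $P(-\Delta)$ is hypoelliptic if and only if for every $a>0$ there is $N$ such that
\begin{equation*}
 |P(\zeta)|\ge|\zeta|^{-N}\quad\text{whenever }|\zeta|\ge N\text{ and }\sum_jL_*(\zeta_j)\le a\log|\zeta|.
\end{equation*}
\item[(b)] $P(-\Delta)$ is locally solvable at one point, or equivalently at every point, if and only if there are $n,N\in\mathbb N$ and $c>0$ such that
\begin{equation}\label{gasketS}
 |P(\lambda)|\ge c|\lambda|^{-N}\quad\text{for all }\lambda\in(5^n\cN)^m.
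\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{main} and Lemma~\ref{gammaL}.

For (b), if a block $Y$ contains a $k$-cell then every $\lambda\in5^{k+2}\cN$ has an eigenfunction localized in that cell, so $\kappa(\lambda;Y)=0$. Thus (S) on any box implies \eqref{gasketS}.

Conversely, assume \eqref{gasketS}. Since $5\cN\subset\cN$ we may increase $n$. Let $Y$ be an $n$-cell, whose Neumann spectrum is $\{0\}\cup5^n\cN$, and let $-\Delta u=\lambda u$ on $Y$ with $\|u\|_Y=1$. Subtracting multiples of three fixed functions to cancel its normal derivatives, we get $\tilde u$ in the domain of $A(0)$ with $\|u-\tilde u\|_Y\le Cb_Y(u)$ and $\|(A(0)-\lambda)\tilde u\|_Y\le C\br\lambda b_Y(u)$. Also $\kappa$ is bounded below near $\lambda=0$, by the argument for Lemma~\ref{supply}(a). It follows that
\begin{equation*}
 \kappa(\lambda;Y)\ge c\br\lambda^{-1}\min\{1,\dist(\lambda,5^n\cN)\}.
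\end{equation*}
For $\nu_J\in(5^n\cN)^J$, setting the other variables equal to a fixed element of $5^n\cN$ in \eqref{gasketS} gives $\|P(\nu_J,\cdot)\|\ge c\br{\nu_J}^{-N}$. Comparing $\lambda_J$ with the nearest such $\nu_J$, we obtain (S) on a product of $n$-cells. Hence $P(-\Delta)$ is locally solvable in the interior of that product. This suffices, because every point of a factor has a neighborhood isomorphic to an open subset of the interior of an $n$-cell. For a vertex, use the two $(n+2)$-cells that meet there.
\end{proof}

For instance, $\Delta_1-a\Delta_2$ is not locally solvable when $a$ is a ratio of two elements of $\cN$, but by the Borel--Cantelli lemma it is locally solvable for almost every $a>0$.

\subsection*{H\"ormander's Criterion}
To apply Theorem~\ref{gasketcriteria}(a) we must know how slowly $L$ can grow as $z$ moves away from $\cJ$. This is governed by the weakest expansion of $R$ on its Julia set, which turns out to occur at the fixed point $4$, where $R'=-3$. Recall from \eqref{rhostar} that $5^{\rho_*}=5/3$.

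\begin{lemma}\label{growth}
With $\theta=\log2/\log3$, there is $c>0$ such that
\begin{equation}\label{lojasiewicz}
 L(z)\ge c\bigl(|z|^{-\rho_*}\dist(z,\cJ)\bigr)^\theta\qquad(z\ne0).
\end{equation}
If $z_0>0$ satisfies $\Phi(z_0)=4$, then $L$ is bounded on the union of the discs $|z-5^nz_0|\le5^{n\rho_*}$, $n\geq0$.
\end{lemma}

\begin{proof}
In the coordinate $x=w-\frac52$ the map $R$ is $x\mapsto\frac{15}4-x^2$, and $|x|\ge\frac{\sqrt5}2$ on $J_R$. If $|x|\ge\frac32$ then $|R'|\ge3$. If $\frac{\sqrt5}2\le|x|\le\frac32$ then $|(R^2)'|=15|x|-4|x|^3$, which decreases to $9$ on this interval. Hence $|(R^n)'|\ge c3^n$ on $J_R$.

Suppose $0<\dist(w,J_R)<\frac12$, and let $n+1$ be the first time at which the orbit of $w$ has distance at least $\frac12$ from $J_R$. Then $g(w)=2^{-n-1}g(R^{n+1}(w))\ge c2^{-n}$. Choose $w'\in J_R$ within distance $\frac12$ of $R^n(w)$. The unit disc about $w'$ contains no critical value of $R^n$, so the inverse branch taking $R^n(w)$ to $w$ is univalent on it. Koebe's distortion theorem gives $\dist(w,J_R)\le C3^{-n}$. Thus $g(w)\ge c\dist(w,J_R)^\theta$.

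Since $5\Phi'(z)=R'(\Phi(z/5))\Phi'(z/5)$, while $\Phi'(0)\neq0$ and $R'\ne0$ on $J_R$, the map $\Phi$ is locally biholomorphic at each point of $\cJ$. By compactness, \eqref{lojasiewicz} holds for $1\le|z|\le5$. Both sides double when $z$ is multiplied by $5$, so it holds for all $z\neq0$.

On the $n$th disc $\Phi(5^{-n}z)=4+O(3^{-n})$. The functions $\tau\mapsto R^n(4+(-3)^{-n}\tau)$ converge locally uniformly on $\mathbb C$ to the linearizing map at $4$. Hence $\Phi(z)=R^n(\Phi(5^{-n}z))$ is bounded on the union of the discs, and so is $L$.
\end{proof}

\begin{theorem}\label{threshold}
The critical exponent of the Sierpinski gasket is $\rho_*=\log(5/3)/\log5$. Every polynomial of type $\rho>\rho_*$ gives a hypoelliptic operator, and $P_{p,q}(-\Delta)$ is hypoelliptic if and only if $p/q>\rho_*$. In particular H\"ormander's criterion does not imply hypoellipticity.
\end{theorem}

\begin{proof}
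Since $\cS$ is real, Lemma~\ref{gammaL} and \eqref{lojasiewicz} give \eqref{rhoc} in each factor for every $\rho>\rho_*$. The first part of the proof of Corollary~\ref{critical} then shows that type $\rho>\rho_*$ is sufficient. As $\rho_*$ is irrational, it remains to consider $p/q<\rho_*$. If $\omega^{2q}=-1$, then $P_{p,q}$ vanishes at the points with coordinates
\begin{equation*}
 5^nz_0\pm\tfrac12\omega\,(2\cdot5^nz_0)^{p/q}.
\end{equation*}
For large $n$ both coordinates lie in the discs of Lemma~\ref{growth}, so the condition in Theorem~\ref{gasketcriteria}(a) fails. Together with Corollary~\ref{critical} this also shows $\rho_c\ge\rho_*$.
\end{proof}

The two operators in the introduction correspond to $P_{1,3}$ and $P_{1,4}$, and $\frac14<\rho_*<\frac13$.

\subsection*{Quasielliptic Operators and Lower Order Terms}
It follows from \eqref{lojasiewicz} that, for fixed $a$,
\begin{equation}\label{nearS}
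 \dist(\zeta,\cS^m)=o(|\zeta|)\quad\text{as $\zeta\to\infty$ with }\sum_jL_*(\zeta_j)\le a\log|\zeta|.
\end{equation}
The condition in the next result is an asymptotic form of the quasiellipticity of \cite{BS}. Its sufficiency is essentially the theorem of \cite{IRS}; the converse is new.

\begin{corollary}\label{homogeneous}
For homogeneous $P$, the operator $P(-\Delta)$ is hypoelliptic if and only if $P$ has no zero in $\cS^m\setminus\{0\}$.
\end{corollary}

\begin{proof}
If $\xi$ is such a zero, then $P$ and $\sum_jL_*(\zeta_j)$ both vanish at $\zeta=5^n\xi$ for all $n$. If there is none, then $|P(\xi)|\ge c|\xi|^{\deg P}$ on $\cS^m$, because this set is closed and invariant under multiplication by $5^{\pm1}$. Now use \eqref{nearS} and Theorem~\ref{gasketcriteria}(a).
\end{proof}

In Euclidean space, adding a constant to a nonconstant symbol never affects hypoellipticity. On the gasket it can, even for an operator that is linear in the Laplacians. The example uses the gap in the ratios of eigenvalues that was discovered in \cite{BS}.

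\begin{example}\label{KG}
There is $a>0$ such that, for $c\in\mathbb C$, the operator $\Delta_1-a\Delta_2+c$ is hypoelliptic if and only if $c\ne0$.

For $w=w_0\in[0,5]$ let $w_l$ be the smaller preimage of $w_{l-1}$ under $R$, and put
\begin{equation*}
 \Psi(w)=\tfrac32\lim5^lw_l=\tfrac32\,w\prod_{l\ge1}(1-w_l/5)^{-1}.
\end{equation*}
This is a continuous increasing branch of $\Phi^{-1}$. Let $z_1=\Psi(3)$, $z_2=\Psi(5-\sigma)$ and $z_3=\Psi(5)$. For $z\in\cS\setminus\{0\}$ there is a largest $k$ with $\Phi(5^{-k}z)\notin[0,\sigma]$, since $R(w)\geq3w$ on $[0,\sigma]$. That value is either $3$ or lies in $[5-\sigma,5]$, so
\begin{equation*}
 \cS\setminus\{0\}\subset\bigcup_{k\in\mathbb Z}5^k\bigl(\{z_1\}\cup[z_2,z_3]\bigr).
\end{equation*}
For $w\le\sigma$ we have $w_l\le4^{-l}w$, so the infinite product lies between $1$ and $(1-w/15)^{-1}$. The smaller preimages of $5$ and $3$ are $\sigma$ and $(5-\sqrt{13})/2$, and therefore
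\begin{equation*}
 \frac{z_3}{z_1}\le\frac{2\sigma}{(5-\sqrt{13})(1-\sigma/15)}<2.19<\sqrt5.
\end{equation*}
When $w_0=3$, the points $\Psi(5-w_l)$ belong to $\cI$ and increase to $z_3$. Choose one of them, $z_4$, so that $a=z_4/z_1>z_3/z_2$. Then $z_3<az_2<az_3<5z_1$, so $[az_2,az_3]$ misses $\cS$. Consequently the zeros of $\xi_1-a\xi_2$ in $\cS^2\setminus\{0\}$ are exactly the points $5^k(z_4,z_1)$, and they lie in $\cI^2$. By Corollary~\ref{homogeneous} the operator is not hypoelliptic for $c=0$.

Let $c\ne0$ and $P(\zeta)=-\zeta_1+a\zeta_2+c$. Consider any sequence $\zeta^{(n)}\to\infty$ along which $L_*(\zeta^{(n)}_j)=O(\log|\zeta^{(n)}|)$. By \eqref{nearS} we may pass to a subsequence for which $5^{-l_n}\zeta^{(n)}\to\xi\in\cS^2\setminus\{0\}$, with integers $l_n\to\infty$. If $\xi_1\ne a\xi_2$ then $|P(\zeta^{(n)})|\to\infty$. Otherwise $\xi\in\cI^2$, so $L(\zeta_j^{(n)})$ is comparable to $2^{l_n}$. The bound on $L_*$ then forces $\zeta^{(n)}\in\cI^2$ for large $n$. As the points of $\cI$ are isolated, eventually $\zeta^{(n)}=5^{l_n}\xi$ and $P(\zeta^{(n)})=c$. In neither case does $P(\zeta^{(n)})$ tend to zero, so Theorem~\ref{gasketcriteria}(a) applies.
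\end{example}

\section{Open Questions}

Theorems~\ref{solvability} and~\ref{main} hold for all p.c.f. fractals with regular harmonic structure, but we have evaluated $\gamma$ only on the interval and the gasket. For other fractals with spectral decimation, the proof of Lemma~\ref{growth} suggests that $\rho_c$ is determined by the smallest Lyapunov exponent of the decimation map on its Julia set. We do not know whether any p.c.f. fractal has $\rho_c=0$. By Corollary~\ref{critical}, these would be exactly the fractals on whose powers H\"ormander's criterion is sufficient. It would also be interesting to find the critical exponent of the Sierpinski carpet, where the local solutions of $-\Delta u=zu$ form an infinite dimensional space.

\end{document}
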